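# A short linear proof of uniqueness in phaseless inverse scattering with a reference ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Guo proved that, in the presence of a reference ball, three sets of far-field intensities at one frequency determine an obstacle with its boundary condition, or a refractive index. Their proof introduces phase functions, inverts a cosine and treats two alternatives. We give a one-page proof with no phase functions and no alternatives. For a fixed observation direction, the measured interference term is the real part of a radiating wave in the source variable, and a radiating wave is determined by its real part. The proof also removes the restrictions on the radius of the ball, the shape of the source surface and the aperture.

## 1. The theorem

Fix $k>0$, a direction $d_0\in\mathbb S^2$ and an open ball $B\subset\mathbb R^3$ with centre $x_0$. Let $D_1,D_2$ be bounded open sets with $C^2$ boundaries and connected exteriors, whose closures do not meet $\overline B$. We consider the two models of Zhang and Guo [1].

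* **Obstacles.** The total field solves $\Delta u+k^2u=0$ outside $\overline{D_j}\cup\overline B$ and vanishes on $\partial B$. On $\partial D_j$ it satisfies a mixed condition $\mathscr B_j$: $u=0$ on one part of a Lipschitz dissection of the boundary, and $\partial_\nu u+\lambda_ju=0$ on the other. Either part may be empty, and $\lambda_j$ is continuous with $\operatorname{Im}\lambda_j\ge0$.
* **Media.** The total field $u\in H^2_{\rm loc}(\mathbb R^3)$ solves $\Delta u+k^2n_ju=0$. The index $n_j$ is piecewise continuous, with $\operatorname{Re}n_j>0$ and $\operatorname{Im}n_j\ge0$. It equals $1$ outside $D_j\cup B$ and $n_0^2$ in $B$, where $n_0\neq1$ is a positive constant.

Let $u_j^s(x,d)$ be the radiating scattered field produced by the plane wave $e^{ikx\cdot d}$, and let $u_j^\infty(\hat x,d)$ be its far-field pattern. Let $v_j^\infty(\hat x,z)$ be the far-field pattern of the scattered field produced by the point source $e^{ik|x-z|}/(4\pi|x-z|)$.

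The sources $z$ lie on $\partial P$, where $P$ is a nonempty bounded open set for which $k^2$ is not a Dirichlet eigenvalue of $-\Delta$.

The sources and the ball lie in the common exterior of the scatterers. That is, if $G$ is the unbounded component of $\mathbb R^3\setminus(\overline{D_1}\cup\overline{D_2}\cup\overline B)$, then
$$
\overline P\subset G,\qquad \partial B\subset\partial G .
$$
This convention is tacit in [1], where an identity is continued analytically from $P$ to $\partial B$ and to infinity. Neither that proof nor ours concerns configurations in which $D_1\cup D_2$ encloses $P$ or $B$.

The data in [1] are the three intensities
$$
|u_j^\infty(\hat x,d_0)|,\qquad |v_j^\infty(\hat x,z)|,\qquad |u_j^\infty(\hat x,d_0)+v_j^\infty(\hat x,z)|. \tag{1}
$$
Since $|a+b|^2-|a|^2-|b|^2=2\operatorname{Re}(\bar ab)$, they determine the interference term
$$
I_j(\hat x,z)=\operatorname{Re}\Big(\overline{u_j^\infty(\hat x,d_0)}\;v_j^\infty(\hat x,z)\Big).
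$$

**Theorem.** *Let $S\subset\mathbb S^2$ be nonempty and open. Suppose that the intensities (1) agree for $j=1,2$ on $S\times\partial P$, or merely that $I_1=I_2$ there. Then $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$ in the obstacle model, and $n_1=n_2$ in the medium model.*

Theorems 3.1 and 4.1 of [1] are the special case in which $S=\mathbb S^2$, all three intensities agree, $P$ is a convex polyhedron and, for media, $B$ has radius less than $\pi/(2k(n_0+1))$.

## 2. Earlier proofs and what is new

The proof in [1] has the following steps.

1. Construct nested open sets, one face of $P$ at a time, on which the far fields do not vanish.
2. Introduce phases $\alpha_j,\beta_j$ there and obtain $\cos(\alpha_1-\beta_1)=\cos(\alpha_2-\beta_2)$.
3. Split into a direct alternative and a complex-conjugate alternative. The same alternative must hold on every face, a point that [1] does not discuss.
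4. Continue each alternative along the faces, then into $P$, then to the exterior.
5. Use the ball to remove a phase factor in the direct alternative.
6. Exclude the conjugate alternative by a separate argument.

The simplest later proof of this kind that I know is due to Sun, Zhang and Guo [2]. They dispense with the ball by measuring different data, which include the far field of the source itself. They therefore do not reprove the theorem above, and they keep the phases and both alternatives. The two alternatives also occur in the results for superposed plane waves of Xu, Zhang and Zhang [3] and of Xu [4].

**What is new** is that the cosine need not be inverted. Once the observation direction is fixed, the unknown factor $\overline{u_j^\infty(\hat x,d_0)}$ is a constant. The equation $I_1=I_2$ is then a real-linear condition on a single radiating wave. Steps 1, 2, 3 and 6 disappear, as does the continuation along the faces. What remains is one application of each of two short lemmas, and a second use of Lemma 2 to prove that $u_1^\infty(\cdot,d_0)\not\equiv0$, which [1] uses without proof.

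The tools have precedents. The use of the Dirichlet problem in $P$, of the boundary values on $\partial B$ and of Green's identity in $B$ comes from [1]. For analytic $\partial P$, Lemma 1 is contained in a theorem of Novikov on passive imaging [5, Theorem 4]. His proof uses the full Atkinson–Wilcox expansion, whereas we need only its leading term. Complex plane waves are standard test functions for showing that a medium scatters; see, for example, [6]. Both lemmas are proved in full below.

## 3. Classical facts used

We use three textbook facts. All three are also used in [1], and none concerns phaseless data.

**(A) Analyticity and Rellich's lemma** [7, Chapters 2, 3 and 8]. Solutions of $\Delta w+k^2w=0$ are real analytic. A radiating solution in $G$ satisfies
$$
w(r\hat x)=\frac{e^{ikr}}{r}\big(w^\infty(\hat x)+O(1/r)\big),\qquad r\to\infty,
$$
and $w^\infty\equiv0$ implies $w=0$ in $G$. The pattern $u_j^\infty(\hat x,d)$ is real analytic in each variable.

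**(B) Mixed reciprocity** [7, Theorem 3.16], [8, Theorem 2.2.4]. For $z\in G$ and $d\in\mathbb S^2$,
$$
u_j^s(z,d)=4\pi\,v_j^\infty(-d,z).
$$

**(C) Uniqueness with phase** [7, Theorems 5.6 and 10.5]. If $u_1^\infty=u_2^\infty$ on $\mathbb S^2\times\mathbb S^2$, then $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$ for obstacles, and $n_1=n_2$ for media.

For completeness we recall, as [1] does, why the assertion $\mathscr B_1=\mathscr B_2$ in (C) covers mixed conditions. Once $D_1=D_2$, the two total fields are the same function $u$, by (A). If the conditions differed, $u$ would satisfy two different ones on an open piece of the boundary, which forces $u=\partial_\nu u=0$ there. Holmgren's theorem [7, Theorem 2.3] would give $u\equiv0$, whereas $|u|\to1$ at infinity.

## 4. The proof

**Lemma 1.** *If $w$ is a radiating solution in $G$ and $\operatorname{Re}w=0$ on $\partial P$, then $w=0$ in $G$.*

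*Proof.* Since $k$ is real, $\operatorname{Re}w$ solves the Helmholtz equation. It vanishes in $P$ because $k^2$ is not a Dirichlet eigenvalue, and hence in $G$ by analyticity. So for every $\hat x$ and all large $r$,
$$
0=r\operatorname{Re}w(r\hat x)=\operatorname{Re}\big(e^{ikr}w^\infty(\hat x)\big)+O(1/r).
$$
Let $r\to\infty$ through values with $e^{ikr}=1$, and then through values with $e^{ikr}=i$. This gives $w^\infty(\hat x)=0$, and Rellich's lemma gives $w=0$. ∎

**Lemma 2.** *Let $d\in\mathbb S^2$ and $c_1,c_2\in\mathbb C$. If $w=c_1u_1^s(\cdot,d)-c_2u_2^s(\cdot,d)$ vanishes in $G$, then $c_1=c_2$.*

*Proof.* For obstacles, $0=w=(c_2-c_1)e^{ikx\cdot d}$ on $\partial B$, and we are done.

For media, $w\in H^2_{\rm loc}(\mathbb R^3)$ vanishes just outside $B$, so $w=\partial_\nu w=0$ on $\partial B$. The equation for the total fields gives
$$
(\Delta+k^2n_0^2)\,w=(c_1-c_2)\,k^2(1-n_0^2)\,e^{ikx\cdot d}\qquad\text{in }B. \tag{2}
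$$
Choose a real unit vector $d'\perp d$ and put $\zeta=\tfrac k2(1-n_0^2)(d+id')$. For the bilinear dot product,
$$
\zeta\cdot\zeta=0,\qquad(\zeta-kd)\cdot(\zeta-kd)=k^2n_0^2 .
$$
Thus $e^{i\zeta\cdot x}$ is harmonic, and $\phi=e^{i(\zeta-kd)\cdot x}$ solves $(\Delta+k^2n_0^2)\phi=0$. Multiply (2) by $\phi$ and integrate over $B$. The left side gives zero by Green's identity. Since $n_0^2\ne1$, the mean value property yields
$$
0=(c_1-c_2)\int_Be^{i\zeta\cdot x}\,dx=(c_1-c_2)\,|B|\,e^{i\zeta\cdot x_0}.
$$
Hence $c_1=c_2$. ∎

**Proof of the Theorem.** Fix $d$ with $-d\in S$, and set
$$
c_j=\overline{u_j^\infty(-d,d_0)},\qquad w=c_1u_1^s(\cdot,d)-c_2u_2^s(\cdot,d).
$$
Then $w$ is a radiating solution in $G$, and by (B),
$$
\operatorname{Re}w(z)=4\pi\big(I_1(-d,z)-I_2(-d,z)\big)\qquad(z\in\partial P). \tag{3}
$$
The right side is zero by hypothesis. Lemma 1 gives $w=0$ in $G$, and Lemma 2 gives $c_1=c_2$. Dividing by $c_1$, we obtain
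$$
u_1^\infty(\cdot,d)=u_2^\infty(\cdot,d)\quad\text{for all }d\in U:=\{d:\ -d\in S,\ u_1^\infty(-d,d_0)\neq0\}. \tag{4}
$$

The open set $U$ is nonempty. Otherwise (A) would give $u_1^s(\cdot,d_0)=0$ in $G$, contradicting Lemma 2 with direction $d_0$ and $(c_1,c_2)=(1,0)$.

By analyticity in $d$, the equality in (4) holds for all $d\in\mathbb S^2$. Now apply (C). ∎

## 5. Two by-products

Neither of the following is needed for the Theorem.

### The first data set is redundant

**Corollary.** *If $P$ is a convex polyhedron, as in [1], the conclusion of the Theorem holds when only the second and third intensities in (1) agree on $S\times\partial P$.*

*Proof.* Define $c_j$ and $w$ as above. The two intensities determine $|c_j|^2+2I_j(-d,z)$. By (3), $h=\operatorname{Re}w$ is therefore constant on $\partial P$.

Let $p$ be a vertex of $P$. The Hessian of $h$ at $p$, as a quadratic form, vanishes on the plane of directions of each face through $p$. There are at least three such planes, and a nonzero quadratic form on $\mathbb R^3$ vanishes on at most two. So the Hessian is zero, and $k^2h(p)=-\Delta h(p)=0$. Hence $h=0$ on $\partial P$. By (3), $I_1=I_2$ on $S\times\partial P$, and the Theorem applies. ∎

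### The alternatives can also be removed from [2]

In [2] there is no ball, and the data determine $\operatorname{Re}\big(\overline{V_j(\hat x,z_0)}\,V_j(\hat x,z)\big)$. Here $V_j$ is the far field of the *total* field of a point source, and $z_0\in G$ is fixed. The point $z$ ranges over an open piece of a connected analytic surface $\partial P$, and hence, by analyticity, over all of $\partial P$.

Put $c_j=\overline{V_j(-d,z_0)}$ and define $w$ as before. By (B), equality of the data gives
$$
\operatorname{Re}\big((c_1-c_2)e^{ikz\cdot d}+w(z)\big)=0
$$
on $\partial P$, and hence in $P$ and in $G$. Taking $z=rd$ with $r\to\infty$ gives $c_1=c_2$, and Lemma 1 then gives $w=0$. Also $V_1(\cdot,z_0)\not\equiv0$ by Rellich's lemma, because the total field is singular at $z_0$. So $u_1^\infty(\cdot,d)=u_2^\infty(\cdot,d)$ for a nonempty open set of directions $d$, and analyticity and (C) finish the proof as before.
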